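\documentclass[10pt]{amsart}
\usepackage[left=2.8cm,right=2.8cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\ee}{\mathbf e}
\newcommand{\LL}{\mathscr L}
\newcommand{\wt}{\widetilde}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
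\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Tr}{Tr}

\title[Fundamental Classes and Isomorphisms of Local Galois Groups]{Fundamental Classes and Isomorphisms of Absolute Galois Groups of $p$-adic Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ and $K'$ be finite extensions of $\Q_p$, where $p$ is any prime. We determine which isomorphisms between a Galois group over $K$ and a Galois group over $K'$ come from isomorphisms of the absolute Galois groups. In particular, an automorphism of $K^\times$ comes from the absolute Galois group if and only if it preserves the norm and the Hilbert symbol, and the isomorphism criterion of Jarden and Ritter holds for all dyadic fields.

\noindent
\emph{2020 Mathematics Subject Classification.} Primary 11S20; Secondary 11S25, 11S31.
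\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $K$ and $K'$ be finite extensions of $\Q_p$ in an algebraic closure $\overline{\Q}_p$, with absolute Galois groups $G_K$ and $G_{K'}$. Let $\Q_p^{\ab}$ be the maximal abelian extension of $\Q_p$. Yamagata \cite{Yam} found that $G_K$ and $G_{K'}$ can be isomorphic when $K$ and $K'$ are not. Jarden and Ritter \cite{JR} then proved the criterion
\begin{align}\label{eq:JR}
G_K\cong G_{K'}\quad\Longleftrightarrow\quad [K:\Q_p]=[K':\Q_p]\ \text{ and }\ K\cap\Q_p^{\ab}=K'\cap\Q_p^{\ab}
\end{align}
for fields containing the $p$-th roots of unity, and also $\sqrt{-1}$ if $p=2$. Later, $G_K$ was described by generators and relations, by Jannsen and Wingberg \cite{JW} for odd $p$, and by Diekert \cite{Die} for $p=2$ when $K(\sqrt{-1})/K$ is unramified. The isomorphism problem is settled in these cases (see also \cite{Rit,Jen}). Recently, Roe and Turturean \cite{RT} announced a presentation of $G_{\Q_2}$.

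Less is known about the isomorphisms themselves. Mochizuki \cite{Moc} showed that those coming from field isomorphisms are the ones preserving the ramification filtration. Other automorphisms of $G_K$ can be read off the presentation of Jannsen and Wingberg. Hoshi and Nishio \cite{HN}, and then Kondo \cite{Kon} by means of mapping class groups, used such automorphisms to study the action of $\Aut(G_K)$ on the units of $K$. These constructions bound the image of $\Aut(G_K)$ from below.

To our knowledge, two problems have remained open. The first is to find the exact image of $\Aut(G_K)$ in $\Aut(K^\times)$, and more generally to decide which isomorphisms between quotients of $G_K$ and $G_{K'}$ can be lifted. The second is to decide whether \eqref{eq:JR} holds for the remaining dyadic fields. We solve the first problem for every $p$, and the answer to the second is a special case.

\subsection{}\label{ssec:intro}
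Let $\mu\subseteq\overline{\Q}_p^\times$ be the group of roots of unity of $p$-power order. For a Galois extension $L/K$, finite or not, we put
\begin{align}
\Gamma_{L/K}&=\Gal(L\Q_p^{\ab}/K)\ \subseteq\ \Gal(L/K)\times\Gal(\Q_p^{\ab}/\Q_p),\\
R_{L/K}&=\Ker\big(H^2(\Gamma_{L/K},\mu)\longrightarrow H^2(G_K,\mu)\cong\Q_p/\Z_p\big).\label{eq:R}
\end{align}
We view the linear form in \eqref{eq:R} as the image of a fundamental class of $G_K$.

In section \ref{sec:lift}, we lift a surjection of $G_K$ onto a profinite group through one simple $\F_p$-module at a time, and we count the lifts having a given fundamental class. By Fourier analysis, the count reduces to quadratic Gauss sums on Galois cohomology groups. In section \ref{sec:gauss}, we show that these sums depend on the field only through its degree (cf.~\ref{thm:gauss}). For $p=2$, this rests on a finite flat model of the Heisenberg group.

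We obtain the following criterion (cf.~\ref{thm:limit}, \ref{ssec:main}).

\begin{thm}\label{thm:main}
Let $L/K$ and $L'/K'$ be Galois extensions. An isomorphism of profinite groups $\alpha:\Gal(L/K)\to\Gal(L'/K')$ is induced by an isomorphism $G_K\to G_{K'}$ if and only if the following conditions hold:
\begin{enumerate}[\rm (i)]
\item $[K:\Q_p]=[K':\Q_p]$;
\item $\alpha\times\mathrm{id}$ maps $\Gamma_{L/K}$ onto $\Gamma_{L'/K'}$;
\item pullback along $\alpha\times\mathrm{id}$ maps $R_{L'/K'}$ onto $R_{L/K}$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:mult}
Let $n$ be the order of $\mu\cap K$, and let $(\ ,\ )_n$ denote the $n$-th Hilbert symbol. An isomorphism of topological groups $\alpha:K^\times\to K'^\times$ is induced, through the reciprocity maps, by an isomorphism $G_K\to G_{K'}$ if and only if
\begin{align}\label{eq:mult}
\Nm_{K'/\Q_p}(\alpha(a))=\Nm_{K/\Q_p}(a)\quad\text{and}\quad(\alpha(a),\alpha(b))_n=\alpha((a,b)_n)\quad\text{for all }a,b\in K^\times.
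\end{align}
\end{cor}

\begin{cor}\label{cor:JR}
The equivalence \eqref{eq:JR} holds for every prime $p$ and all finite extensions $K,K'$ of $\Q_p$.
\end{cor}

\begin{cor}\label{cor:quot}\mbox{}
\begin{enumerate}[\rm (i)]
\item An automorphism of the maximal pro-$p$ quotient of $G_K$ lifts to $G_K$ if and only if it commutes with restriction to the maximal abelian pro-$p$ extension of $\Q_p$.
\item Let $G_K^{m}$ denote the maximal quotient of $G_K$ of derived length at most $m$, where $m\geq1$. An isomorphism $G_K^{m}\to G_{K'}^{m}$ lifts to an isomorphism $G_K\to G_{K'}$ as soon as it lifts to an isomorphism $G_K^{m+1}\to G_{K'}^{m+1}$.
\end{enumerate}
\end{cor}

\begin{rem}
The closest earlier result is the uniqueness theorem for Demushkin formations of Koch \cite{Koc} and Wingberg \cite{Win}, which underlies \cite{JW} and \cite{Die}. It constructs an isomorphism over the tame quotient by successive approximation, and isotropic subspaces for the Hilbert symbol already play a role there. Theorem \ref{thm:main} also has a topological analogue: by Livingston \cite{Liv} and Dunfield--Thurston \cite{DT}, surjections from a surface group of large genus onto a fixed finite group are classified by the image of the fundamental class. Our character sums are of the type introduced by Dijkgraaf and Witten \cite{DW}. Counts of surjections and signs of quadratic Gauss sums also appear in \cite{RT}. The quadratic form attached to a Heisenberg group goes back to Zarhin \cite{Zar}, and its isotropic subspaces were studied for abelian varieties by Poonen and Rains \cite{PR}. Our proof uses no presentation of $G_K$, and it does not produce one.
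\end{rem}

\section{Notation}

\subsection{}
A \emph{$p$-adic field} is a finite extension $K$ of $\Q_p$ in $\overline{\Q}_p$. We write $d_K=[K:\Q_p]$, and we denote by $\OO_K$ its valuation ring and by $\m_K$ the maximal ideal. The group of $j$-th roots of unity is $\mu_j$. Homomorphisms, actions and cochains are continuous. For $x\in\Q_p/\Z_p=\Z[1/p]/\Z$, we put $\ee(x)=\exp(2\pi ix)$. Commutators are $[h,h']=hh'h^{-1}h'^{-1}$. A module over a finite group $\Delta$ is \emph{acyclic} if all its Tate cohomology groups $\widehat H^i(\Delta,-)$ vanish.

\subsection{}
An \emph{orientation} of $K$ is an isomorphism $t_K:H^2(G_K,\mu)\to\Q_p/\Z_p$. The orientations are the maps $u\cdot\inv_K$ with $u\in\Z_p^\times$, where $\inv_K$ is the invariant map of the Brauer group. We regard $H^2(G_K,\mu_{p^j})$ as the $p^j$-torsion subgroup of $H^2(G_K,\mu)$. In sections \ref{sec:gauss} and \ref{sec:lift}, the fields $K$ and $K'$ carry arbitrary orientations.

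\subsection{}
Let $\Gamma$ be a profinite group acting on $\mu$. A homomorphism $f:G_K\to\Gamma$ is \emph{admissible} if it induces the natural action of $G_K$ on $\mu$. Its \emph{fundamental class} is the homomorphism
\begin{align}
\tau_f=t_K\circ f^*:H^2(\Gamma,\mu)\longrightarrow\Q_p/\Z_p.
\end{align}

\section{Review of Local Duality and of the Unit Filtration}

\begin{thm}[Tate, \cite{NSW} 7.2.6, 7.3.1]\label{thm:tate}
Let $M$ be a finite $G_K$-module of $p$-power order, and let $M^D=\Hom(M,\mu)$.
\begin{enumerate}[\rm (i)]
\item For $0\leq i\leq2$, the cup product $H^i(G_K,M)\times H^{2-i}(G_K,M^D)\to H^2(G_K,\mu)$ is a perfect pairing of finite groups.
\item We have $|H^1(G_K,M)|=|H^0(G_K,M)|\cdot|H^2(G_K,M)|\cdot|M|^{d_K}$.
\end{enumerate}
\end{thm}

\subsection{}\label{ssec:cft}
The reciprocity map identifies $G_K^{\ab}$ with the profinite completion of $K^\times$. Under this identification, $K^\times$ consists of the elements acting on $\overline{\F}_p$ by an integral power of Frobenius, and restriction to $\Q_p^{\ab}$ corresponds to $\Nm_{K/\Q_p}$.

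Suppose that $\mu_n\subseteq K$. For $b\in K^\times$, let $\kappa_b:G_K^{\ab}\to\mu_n$ be its Kummer character, so that $(a,b)_n=\kappa_b(a)$. Every homomorphism $G_K^{\ab}\to\mu_n$ is of this form. Let $\delta:H^1(-,\Q/\Z)\to H^2(-,\Z)$ be the connecting map. For $\varphi:G_K^{\ab}\to\Q/\Z$, $\psi:G_K^{\ab}\to\Z/n\Z$ and $\zeta\in\mu_n$, we have (\cite{Ser} XIV \S\S1--2)
\begin{align}\label{eq:inv}
\inv_K(\zeta\cup\delta\varphi)=\varphi(\zeta),\qquad\inv_K(\psi\cup\kappa_b)=\pm\tfrac1n\psi(b),
\end{align}
where the sign depends only on conventions.

\begin{lem}[cf.~\cite{JR}, \cite{Moc} \S1]\label{lem:cyclo}
Let $L/K$ and $L'/K'$ be Galois extensions containing the maximal metabelian extensions of $K$ and $K'$ respectively, and let $\alpha:\Gal(L/K)\to\Gal(L'/K')$ be an isomorphism. Then $d_K=d_{K'}$, and $g$ and $\alpha(g)$ have the same restriction to $\Q_p^{\ab}$ for every $g$.
\end{lem}
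\begin{proof}
The pro-$p$ part of $G_K^{\ab}$ has rank $d_K+1$, which gives the first assertion. Let $j\geq1$ and $E=K(\mu_j)$. Then $\alpha$ maps $\Gal(L/E)$ onto $\Gal(L'/E')$ for a finite abelian extension $E'/K'$. The abelianizations of these groups are $G_E^{\ab}$ and $G_{E'}^{\ab}$. Their torsion subgroups are, as Galois modules, the groups of roots of unity of $E$ and $E'$. These are therefore cyclic groups of the same order, divisible by $j$, on which $g$ and $\alpha(g)$ act by the same exponent. It remains to recall that $\Q_p^{\ab}$ is generated by roots of unity.
\end{proof}

\begin{prop}[\cite{FV} I \S5, \cite{NQD}]\label{prop:units}
Let $F$ be a $p$-adic field containing $\mu_p$, with absolute ramification index $e$, and let $r=pe/(p-1)$. Put $V=V^0=F^\times/F^{\times p}$, and for $i\geq1$ let $V^i$ be the image of $1+\m_F^i$ in $V$.
\begin{enumerate}[\rm (i)]
\item The groups $V^0/V^1$ and $V^r$ have order $p$, and $V^{r+1}=0$.
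\item Let $0<i<r$. If $p\mid i$, then $V^i=V^{i+1}$. If $p\nmid i$, then $x\mapsto1+x$ induces an isomorphism $\m_F^i/\m_F^{i+1}\to V^i/V^{i+1}$.
\item For $0\leq i\leq r+1$, the orthogonal complement of $V^i$ for the $p$-th Hilbert symbol is $V^{r+1-i}$.
\end{enumerate}
\end{prop}

\begin{lem}\label{lem:tame}
Let $F/K$ be a finite tamely ramified Galois extension with group $\Delta$.
\begin{enumerate}[\rm (i)]
\item There is a normal subgroup $C\subseteq\Delta$ of order prime to $p$ and of $p$-power index.
\item A simple $\F_p[\Delta]$-module $M$ of dimension $>1$ satisfies $M^C=0$ and is acyclic.
\item For any finite $\F_p[\Delta]$-module $M$ and any $i$, the module $(\m_F^i/\m_F^{i+1})\otimes_{\F_p}M$ is acyclic.
\end{enumerate}
\end{lem}
\begin{proof}
The inertia subgroup has order prime to $p$ and cyclic quotient, which gives (i). In (ii), if $M^C\neq0$, then $M=M^C$ is a simple module over a $p$-group and has dimension $1$. Thus $M^C=M_C=0$, and all homology and cohomology groups of $\Delta$ with values in $M$ vanish. The module in (iii) is a vector space over the residue field of $F$ with a semilinear action. A Sylow $p$-subgroup $\Sigma$ of $\Delta$ acts faithfully on that field. By Galois descent and the normal basis theorem, the module is free over $\F_p[\Sigma]$, and hence acyclic for $\Delta$.
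\end{proof}

\section{Gauss Sums of Heisenberg Groups}\label{sec:gauss}

\begin{defn}\label{defn:heis}
Let $F/K$ be a finite Galois extension with group $\Delta$, such that $\mu_p\subseteq F$. A \emph{Heisenberg group over $F/K$} is a non-abelian group $H$ with an action of $\Delta$, together with an equivariant central extension
\begin{align}\label{eq:heis}
1\longrightarrow\mu_p\longrightarrow H\longrightarrow M\longrightarrow1,
\end{align}
where $M$ is a faithful simple $\F_p[\Delta]$-module. For odd $p$, we also require $H$ to have exponent $p$.
\end{defn}

\subsection{}\label{ssec:heis}
We fix such a group throughout this section. A normal $p$-subgroup acts trivially on a simple $\F_p$-module, so $F/K$ is tamely ramified. The commutator induces a nonzero equivariant alternating pairing $b:M\times M\to\mu_p$, which is perfect because $M$ is simple. Hence $M\cong M^D$ and $\dim M$ is even. By \ref{thm:tate}, the groups $H^0(G_K,M)$ and $H^2(G_K,M)$ vanish, the group $H^1(G_K,M)$ has order $|M|^{d_K}$, and the pairing $\langle c,c'\rangle=t_K(c\cup_bc')$ on it is perfect.

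Choose lifts $h_1,\dots,h_k\in H$ of a basis of $M$. Writing the elements of $H$ as $zh_1^{x_1}\cdots h_k^{x_k}$ with $z\in\mu_p$ and $0\leq x_i<p$, we identify $H$ with $\mu_p\times M$, with the law
\begin{align}\label{eq:bilinear}
(z,x)(z',x')=(zz'\beta(x,x'),\,x+x')
\end{align}
for a bilinear map $\beta:M\times M\to\mu_p$. This identification need not be equivariant.

Let $\partial:H^1(G_K,M)\to H^2(G_K,\mu_p)$ be the connecting map of \eqref{eq:heis}. If $\hat c:G_K\to H$ lifts a cocycle $c$, then $\partial c$ is the class of $(\sigma,\rho)\mapsto\hat c(\sigma)\cdot\sigma\hat c(\rho)\cdot\hat c(\sigma\rho)^{-1}$. We put $Q=t_K\circ\partial$.

\begin{lem}[\cite{Zar}]\label{lem:polar}
For $c,c'\in H^1(G_K,M)$, we have $Q(c+c')=Q(c)+Q(c')+\langle c',c\rangle$.
\end{lem}
\begin{proof}
We lift $c+c'$ by $\hat c\hat c'$. In the product $\hat c(\sigma)\cdot\hat c'(\sigma)\cdot\sigma\hat c(\rho)\cdot\sigma\hat c'(\rho)$, exchanging the two middle factors produces the central factor $b(c'(\sigma),\sigma c(\rho))$. This is the cocycle $c'\cup_bc$, and what remains gives $\partial c$ and $\partial c'$.
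\end{proof}

\subsection{}\label{ssec:W}
We use the notation of \ref{prop:units} for the field $F$. Put $M'=\Hom(\mu_p,M)$, and
\begin{align}
B=H^1(G_F,M)=V\otimes M',\qquad B^i=V^i\otimes M',\qquad l=\lfloor r/2\rfloor+1.
\end{align}
Since $M$ is acyclic by \ref{lem:tame}, restriction identifies $H^1(G_K,M)$ with $B^\Delta$. We define
\begin{align}
W=(B^{l})^\Delta\subseteq H^1(G_K,M).
\end{align}

\begin{prop}\label{prop:lagr}
We have $\langle W,W\rangle=0$. If $p$ is odd or $\Delta$ is not cyclic, then $|W|^2=|H^1(G_K,M)|$.
\end{prop}
\begin{proof}
By \ref{prop:units} (i) and (ii), each nonzero $B^i/B^{i+1}$ is either simple of dimension $\dim M$, or isomorphic to $(\m_F^i/\m_F^{i+1})\otimes M'$. Thus every $B^i/B^j$ is acyclic by \ref{lem:tame}.

The pairing $\inv_F(x\cup_by)$ on $B$ is perfect and $\Delta$-invariant. After a choice of generator of $\mu_p$, it is a nonzero multiple of the tensor product of the Hilbert symbol with $b$. By \ref{prop:units} (iii), the orthogonal complement of $B^l$ is $B^{l'}$, where $l'=\lceil r/2\rceil\leq l$. As $B^l$ is acyclic, every $w\in W$ is the corestriction of some $x\in B^l$. For $w'\in W$, the projection formula gives $\inv_K(w\cup_bw')=\inv_F(x\cup_bw')=0$.

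The module $B/B^{l'}$ is dual to $B^l$, so $|(B/B^{l'})^\Delta|=|(B^l)_\Delta|=|W|$, again by acyclicity. Therefore
\begin{align}
|H^1(G_K,M)|=|W|^2\cdot|(B^{l'}/B^l)^\Delta|.
\end{align}
We show that the last factor is $1$. If $r$ is odd, then $l'=l$. If $r$ is even and $p$ is odd, then $p$ divides $l'=r/2$, and so $B^{l'}=B^l$. Suppose that $p=2$ and that $\Delta$ is not cyclic. The inertia subgroup $I$ is then nontrivial, and $M^I=0$ because $M$ is faithful and simple. Here $l'=e$, and $V^e/V^{e+1}$ is a quotient of $2\OO_F/2\m_F$, on which $I$ acts trivially. Hence $(B^{l'}/B^l)^I=0$.
\end{proof}

\begin{lem}\label{lem:flat}
Let $E$ be a $2$-adic field with absolute ramification index $e$. There is a commutative finite flat group scheme $\mathcal G$ over $\OO_E$, with generic fiber $\Z/2\Z$, such that:
\begin{enumerate}[\rm (i)]
\item the pairing $(i,j)\mapsto(-1)^{ij}$ extends to a bilinear morphism $\mathcal G\times\mathcal G\to\mu_2$;
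\item for every finite unramified extension $F/E$ and every $a\in1+\m_F^{e+1}$, the $\Z/2\Z$-torsor of square roots of $a$ extends to a $\mathcal G$-torsor over $\OO_F$.
\end{enumerate}
\end{lem}
\begin{proof}
We use one of the group schemes of Tate and Oort \cite{TO}. Let $\lambda\in\OO_E$ have valuation $\lfloor e/2\rfloor$, so that $\lambda^2$ divides $2$. Put
\begin{align}
\mathcal G=\operatorname{Spec}\OO_E[x]/(x^2-\lambda x),\qquad x*y=x+y-2\lambda^{-1}xy.
\end{align}
All the schemes in this proof are affine and flat, so identities can be checked on generic fibers. There, $\mathcal G$ consists of the points $0$ and $\lambda$, with $\lambda*\lambda=0$. The pairing in (i) is $(x,y)\mapsto1-2\lambda^{-2}xy$.

The element $4\lambda^{-2}$ has valuation at most $e+1$, so in (ii) we can write $a=1+4\lambda^{-2}t$ with $t\in\OO_F$. Let $\mathcal Y=\operatorname{Spec}\OO_F[y]/(y^2-\lambda y-t)$. The function $w=1-2\lambda^{-1}y$ satisfies $w^2=a$, so it is a unit. The group $\mathcal G$ acts on $\mathcal Y$ by $x*y=y+xw$, and the point $x=\lambda$ sends $w$ to $-w$. The map $(x,y)\mapsto(x*y,y)$ has the inverse $(y',y)\mapsto((y'-y)/w,y)$. Thus $\mathcal Y$ is the required torsor.
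\end{proof}

\begin{prop}\label{prop:sing}
The function $Q$ vanishes on $W$.
\end{prop}
\begin{proof}
Suppose first that $p$ is odd. By \eqref{eq:bilinear}, there are automorphisms of $H$ inducing the identity on $\mu_p$ and $-1$ on $M$. They form a torsor under $\Hom(M,\mu_p)\cong M$. Since $H^1(\Delta,M)=0$, one of them commutes with $\Delta$. Hence $Q(-c)=Q(c)$, and \ref{lem:polar} gives $2Q(c)=\langle c,c\rangle$. This vanishes on $W$ by \ref{prop:lagr}.

Now let $p=2$, so that $l=e+1$. We proceed in three steps.

(1) Let $\Sigma$ be a Sylow $2$-subgroup of $\Delta$ and $E=F^\Sigma$. Then $F/E$ is unramified and $[E:K]$ is odd. Restriction from $H^2(G_K,\mu_2)$ to $H^2(G_E,\mu_2)$ is injective, so it suffices to show that $\partial c$ vanishes over $E$ for $c\in W$.

(2) Let $\mathcal G$ be as in \ref{lem:flat}, and let $\mathcal M=M\otimes_{\F_2}\mathcal G$, a product of copies of $\mathcal G$ on which $\Aut(M)$ acts. By \ref{lem:flat} (i), every bilinear map $M\times M\to\mu_2$ extends to $\mathcal M\times\mathcal M$. So \eqref{eq:bilinear} defines a finite flat group scheme $\mathcal H=\mu_2\times\mathcal M$ whose generic fiber is the constant group $H$.

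An element $\sigma\in\Sigma$ acts on $H$ by $(z,x)\mapsto(z\phi(x),\sigma x)$, for a function $\phi:M\to\mu_2$ with
\begin{align}
\phi(x+x')\phi(x)\phi(x')=\beta(\sigma x,\sigma x')\beta(x,x').
\end{align}
The right side is bilinear, so $\phi$ is a quadratic form over $\F_2$. It can thus be written as $\phi(x)=\beta'(x,x)$ with $\beta'$ bilinear, and it extends to a morphism $\mathcal M\to\mu_2$. By flatness, the action of $\Sigma$ on $H$ extends to an action on the group scheme $\mathcal H$. Twisting by the \'etale $\Sigma$-cover $\OO_F/\OO_E$ gives a central extension of finite flat group schemes over $\OO_E$,
\begin{align}\label{eq:model}
1\longrightarrow\mu_2\longrightarrow\mathcal H_1\longrightarrow\mathcal M_1\longrightarrow1,
\end{align}
whose generic fiber is \eqref{eq:heis} with its action of $G_E$.

(3) Let $c\in W$, and let $Y$ be an $M$-torsor over $E$ representing its restriction. The class of $Y_F$ lies in $V^{e+1}\otimes M$. By \ref{lem:flat} (ii), $Y_F$ extends to an $\mathcal M_1$-torsor over $\OO_F$. The scheme of isomorphisms between two such torsors is finite over $\OO_F$, so any isomorphism of their generic fibers extends uniquely. The descent datum of $Y_F$ therefore extends, and $Y$ comes from $H^1_{\mathrm{fppf}}(\OO_E,\mathcal M_1)$. By functoriality of the connecting map of \eqref{eq:model}, the restriction of $\partial c$ to $E$ comes from $H^2_{\mathrm{fppf}}(\OO_E,\mu_2)$. This group is zero, because $\OO_E$ has trivial Picard group and trivial Brauer group.
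\end{proof}

\begin{thm}\label{thm:gauss}
We have
\begin{align}\label{eq:gauss}
\sum_{c\in H^1(G_K,M)}\ee(Q(c))=\varepsilon\cdot|M|^{d_K/2}.
\end{align}
Here $\varepsilon=1$ if $p$ is odd or $\Delta$ is not cyclic. Otherwise, $\varepsilon$ is the unique sign with $\varepsilon|M|^{d_K/2}\equiv1\pmod{|\Delta|}$. In particular, the sum depends only on $d_K$, on $|M|$ and on the abstract group $\Delta$.
\end{thm}
\begin{proof}
Denote the sum by $S$. In the first case, $W$ is its own orthogonal complement by \ref{prop:lagr}. Using \ref{lem:polar} and \ref{prop:sing}, we get
\begin{align}
S=\frac1{|W|}\sum_c\sum_{w\in W}\ee(Q(c+w))=\sum_c\ee(Q(c))\cdot\frac1{|W|}\sum_{w\in W}\ee(\langle w,c\rangle)=\sum_{c\in W}\ee(Q(c))=|W|.
\end{align}
Suppose now that $p=2$ and $\Delta$ is cyclic. Then $S$ is an integer, and
\begin{align}
S^2=\sum_{c,c'}\ee(Q(c+c')-Q(c))=\sum_{c'}\ee(Q(c'))\sum_c\ee(\langle c',c\rangle)=|M|^{d_K}.
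\end{align}
The group $\Delta$ is a nontrivial subgroup of the multiplicative group of the finite field $\operatorname{End}_\Delta(M)$. So it has odd order, and it acts freely on the nonzero elements of $H^1(G_K,M)$ through its action on the coefficients. Being abelian, it acts on \eqref{eq:heis} by $G_K$-equivariant automorphisms, which are trivial on $\mu_2$. It therefore preserves $Q$, and $S\equiv1\pmod{|\Delta|}$. This determines the sign because $|\Delta|>2$.
\end{proof}

\section{Lifting of Fundamental Classes}\label{sec:lift}

\subsection{}\label{ssec:setup}
Let $\Gamma$ be a profinite group acting on $\mu$, and let $f:G_K\to\Gamma$ be an admissible surjection. We fix an extension of profinite groups
\begin{align}\label{eq:ext}
1\longrightarrow M\longrightarrow\wt\Gamma\longrightarrow\Gamma\longrightarrow1,
\end{align}
where $M$ is a finite simple $\F_p[\Gamma]$-module. Let $\xi\in H^2(\Gamma,M)$ be its class. The group $\wt\Gamma$ acts on $\mu$ through $\Gamma$. We denote by $\LL(f)$ the set of homomorphisms $G_K\to\wt\Gamma$ lifting $f$; they are all admissible. If $g$ is one of them, the others are the products $cg$, where $c$ runs through the finite group of cocycles $Z^1(G_K,M)$. For $\eta\in H^2(\wt\Gamma,\mu)$, we put
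\begin{align}
S_f(\eta)=\sum_{g\in\LL(f)}\ee(\tau_g(\eta)).
\end{align}
We will see that this sum depends on $K$ and $f$ only through $d_K$ and $\tau_f$.

\begin{lem}\label{lem:count}
The set $\LL(f)$ is nonempty if and only if $\tau_f(\lambda_*\xi)=0$ for all $\lambda\in\Hom_\Gamma(M,\mu)$. In that case, it has $|M|^{d_K+1}\cdot|\Hom_\Gamma(M,\mu)|$ elements.
\end{lem}
\begin{proof}
A lift exists if and only if $f^*\xi=0$. Since $f$ is surjective, $H^2(G_K,M)$ is dual to $\Hom_\Gamma(M,\mu)$ by \ref{thm:tate} (i). This gives the first assertion. The second follows from \ref{thm:tate} (ii) and the equality $|Z^1|=|H^1|\cdot|M|/|H^0|$.
\end{proof}

\subsection{}\label{ssec:eta}
We fix $\eta\in H^2(\wt\Gamma,\mu)$ and represent it by an extension $1\to\mu\to\mathcal E\to\wt\Gamma\to1$, with $\mu$ discrete. Let $N\subseteq\mathcal E$ be the preimage of $M$. As $M$ acts trivially on $\mu$, we have a central extension
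\begin{align}\label{eq:N}
1\longrightarrow\mu\longrightarrow N\longrightarrow M\longrightarrow1,
\end{align}
on which $\wt\Gamma$ acts by conjugation. For $g\in\LL(f)$, let $G_K$ act on \eqref{eq:N} through $g$, and let $\partial_g:H^1(G_K,M)\to H^2(G_K,\mu)$ be the connecting map. Then
\begin{align}\label{eq:twist}
(cg)^*\eta=g^*\eta+\partial_gc\qquad\text{for all }c\in Z^1(G_K,M).
\end{align}
Indeed, choose continuous maps $\hat g:G_K\to\mathcal E$ and $\hat c:G_K\to N$ lifting $g$ and $c$. The left side is represented by
\begin{align}
(\sigma,\rho)\longmapsto\hat c(\sigma)\cdot\big(\hat g(\sigma)\hat c(\rho)\hat g(\sigma)^{-1}\big)\cdot\big(\hat g(\sigma)\hat g(\rho)\hat g(\sigma\rho)^{-1}\big)\cdot\hat c(\sigma\rho)^{-1}.
\end{align}
The third factor is central in $N$ and represents $g^*\eta$. The other three represent $\partial_gc$.

\begin{lem}\label{lem:abelian}
Suppose that $N$ is abelian, so that \eqref{eq:N} is a sequence of $\Gamma$-modules. If this sequence does not split, then $S_f(\eta)=0$. If it splits, then $\eta$ is the inflation of a class $\eta_0\in H^2(\Gamma,\mu)$, and $S_f(\eta)=|\LL(f)|\cdot\ee(\tau_f(\eta_0))$.
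\end{lem}
\begin{proof}
Since $\mu$ is divisible, \eqref{eq:N} splits as a sequence of abelian groups. The obstruction to an equivariant splitting is a class $a\in H^1(\Gamma,M^D)$, and $\partial_g$ is the cup product with $\pm f^*a$. If $a\neq0$, then $f^*a\neq0$, because inflation is injective in degree $1$. By \ref{thm:tate} (i), $\partial_g$ is then a nonzero homomorphism, and $S_f(\eta)=0$ by \eqref{eq:twist}. This equality also holds when $\LL(f)$ is empty.

If $a=0$, there is a normal subgroup $M_0$ of $\mathcal E$ mapping isomorphically onto $M$. The quotient $\mathcal E/M_0$ is an extension of $\Gamma$ by $\mu$ whose class $\eta_0$ inflates to $\eta$. Hence $\tau_g(\eta)=\tau_f(\eta_0)$ for every $g\in\LL(f)$.
\end{proof}

\begin{lem}\label{lem:structure}
Suppose that $N$ is not abelian, and let $\Delta$ be the image of $\Gamma$ in $\Aut(M)$.
\begin{enumerate}[\rm (i)]
\item There is a $\wt\Gamma$-stable subgroup $H\subseteq N$ with $H\cap\mu=\mu_p$ and $H\mu=N$, which has exponent $p$ if $p$ is odd.
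\item There is a homomorphism $s:\Gamma\to\wt\Gamma$ splitting \eqref{eq:ext}, such that the action of $\Gamma$ on $H$ through $s$ factors through $\Delta$.
\end{enumerate}
\end{lem}
\begin{proof}
As in \ref{ssec:heis}, the commutator gives a perfect alternating pairing $M\times M\to\mu_p$, so $\dim M>1$. Through $f$, the group $\Delta$ is the Galois group of a tamely ramified extension of $K$. So \ref{lem:tame} applies to it.

(i) If $p$ is odd, then $h\mapsto h^p$ is a homomorphism $N\to\mu$ whose restriction to $\mu$ is surjective. We take its kernel for $H$.

If $p=2$, the same holds for $h\mapsto h^4$. Its kernel $N_1$ is a $\wt\Gamma$-stable extension of $M$ by $\mu_4$. Squares in $N_1$ lie in $\mu_2$, so $P=N_1/\mu_2$ is an $\F_2$-vector space, and it is an extension of $M$ by the trivial module $\mu_4/\mu_2$. An element of $\wt\Gamma$ acting trivially on both $M$ and $\mu_4$ acts on $N_1$ by multiplication by a homomorphism $M\to\mu_4$. Such a homomorphism has values in $\mu_2$, so the element acts trivially on $P$. Thus the action on $P$ factors through a subgroup of $\Delta\times\Aut(\mu_4)$ which surjects onto $\Delta$. This subgroup contains the odd order group $C\times1$ of \ref{lem:tame} as a normal subgroup. Since $M^C=0$, we have $P^C=\mu_4/\mu_2$. The unique $C$-stable complement of $P^C$ in $P$ is $\wt\Gamma$-stable, and we take its preimage for $H$.

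(ii) An automorphism of $H$ inducing the identity on $M$ is trivial on $[H,H]=\mu_p$. It is then given by an element of $\Hom(M,\mu_p)$, so it is inner. It follows that the image $\wt\Delta$ of $\wt\Gamma$ in $\Aut(H)$ is an extension of $\Delta$ by $M$, and that $\wt\Gamma=\Gamma\times_\Delta\wt\Delta$. We have $H^2(\Delta,M)=0$ by \ref{lem:tame}, and any splitting of $\wt\Delta\to\Delta$ gives the required $s$.
\end{proof}

\begin{lem}\label{lem:nonabelian}
With the hypothesis and notation of {\rm\ref{lem:structure}}, and with the sign $\varepsilon$ of {\rm\ref{thm:gauss}}, we have
\begin{align}
S_f(\eta)=\varepsilon\cdot|M|^{1+d_K/2}\cdot\ee(\tau_f(s^*\eta)).
\end{align}
\end{lem}
\begin{proof}
Let $F/K$ be the extension cut out by $G_K\to\Gamma\to\Delta$. For the action through $g=s\circ f$, the group $H$ is a Heisenberg group over $F/K$, and $t_K\circ\partial_g$ is the function $Q$ of \ref{ssec:heis}. Each class in $H^1(G_K,M)$ contains $|M|$ cocycles. We sum \eqref{eq:twist} over all cocycles and apply \ref{thm:gauss}.
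\end{proof}

\begin{prop}\label{prop:step}
In the situation of {\rm\ref{ssec:setup}}, let $f':G_{K'}\to\Gamma$ be an admissible surjection with $d_{K'}=d_K$ and $\tau_{f'}=\tau_f$. For every surjective $g\in\LL(f)$, there is a surjective $g'\in\LL(f')$ with $\tau_{g'}=\tau_g$.
\end{prop}
\begin{proof}
The objects $N$, $\eta_0$, $H$ and $s$ above involve only $\eta$ and the extension \eqref{eq:ext}, so we may use the same ones for $f$ and $f'$. By \ref{lem:count}, \ref{lem:abelian} and \ref{lem:nonabelian}, we get $S_f(\eta)=S_{f'}(\eta)$ for every $\eta$.

The image of a lift of $f$ meets $M$ in a submodule, which is $0$ or $M$. Hence the lifts that are not surjective are the maps $s\circ f$, where $s$ runs through the splittings of \eqref{eq:ext}, and distinct splittings give distinct lifts. The same holds for $f'$. Moreover, $\tau_{s\circ f}=\tau_f\circ s^*=\tau_{s\circ f'}$. After cancelling these terms, we obtain
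\begin{align}
\sum_{g\in\LL(f)\text{ surjective}}\ee\circ\tau_g=\sum_{g'\in\LL(f')\text{ surjective}}\ee\circ\tau_{g'}
\end{align}
as functions on $H^2(\wt\Gamma,\mu)$. Distinct characters of a group are linearly independent, so every character occurring on the left occurs on the right.
\end{proof}

\begin{thm}\label{thm:limit}
Let $f:G_K\to\Gamma$ and $f':G_{K'}\to\Gamma$ be admissible surjections whose kernels are pro-$p$ groups. If $d_K=d_{K'}$ and $\tau_f=\tau_{f'}$, then there is an isomorphism $\theta:G_{K'}\to G_K$ with $f\circ\theta=f'$.
\end{thm}
\begin{proof}
The group $G_K$ has finitely many open subgroups of each index. So there is a finite or infinite chain $\Ker f=P_0\supset P_1\supset\cdots$ of closed normal subgroups of $G_K$, with trivial intersection, such that $P_i/P_{i+1}$ is a finite minimal normal subgroup of $G_K/P_{i+1}$. Being a $p$-group, $P_i/P_{i+1}$ is a simple $\F_p[G_K/P_i]$-module.

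Let $f_i:G_K\to G_K/P_i$ be the projection. Starting from $f_0'=f'$ and applying \ref{prop:step} repeatedly, we find compatible surjections $f_i':G_{K'}\to G_K/P_i$ with $\tau_{f_i'}=\tau_{f_i}$. Their limit is a surjection $\theta:G_{K'}\to G_K$ with $f\circ\theta=f'$.

By symmetry, there is also a surjection $\theta':G_K\to G_{K'}$. Taking preimages under $\theta'\circ\theta$ permutes the finitely many open subgroups of $G_{K'}$ of any given index. Hence $\Ker(\theta'\circ\theta)$ lies in every open subgroup, and $\theta$ is injective.
\end{proof}

\section{Isomorphisms of Absolute Galois Groups}

\begin{lem}\label{lem:addtame}
Let $L/K$ and $L'/K'$ be Galois extensions containing $\Q_p^{\ab}$, and let $\alpha:\Gal(L/K)\to\Gal(L'/K')$ be an isomorphism commuting with restriction to $\Q_p^{\ab}$. Let $K^t$ and $K'^t$ be the maximal tamely ramified extensions of $K$ and $K'$. Then $\alpha$ lifts to an isomorphism $\Gal(LK^t/K)\to\Gal(L'K'^t/K')$.
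\end{lem}
\begin{proof}
The isomorphism $\alpha$ respects the actions on $\overline{\F}_p$. So the residue fields of $K$ and $K'$ have the same cardinality $q$, and $\alpha$ preserves inertia subgroups and Frobenius elements. It also preserves wild inertia, which is the unique Sylow $p$-subgroup of inertia. It therefore induces an isomorphism $\alpha_0$ from $T_0=\Gal((L\cap K^t)/K)$ to the corresponding group $T_0'$.

Put $T=\Gal(K^t/K)$ and $T'=\Gal(K'^t/K')$. Since $\Gal(LK^t/K)=\Gal(L/K)\times_{T_0}T$, it suffices to lift $\alpha_0$ to an isomorphism $T\to T'$. For any Frobenius element $\sigma\in T$, we have $T=I\rtimes\sigma^{\widehat\Z}$, where $I\cong\prod_{\ell\neq p}\Z_\ell$ and $\sigma$ acts by multiplication by $q$. The same holds for $T'$. A generator of a quotient of a procyclic group lifts to a generator, so the restriction of $\alpha_0$ to inertia lifts to an isomorphism $I\to I'$. We extend it by sending $\sigma$ to any element of $T'$ lifting the image of $\sigma$ in $T_0'$.
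\end{proof}

\subsection{}\label{ssec:main}
We prove theorem \ref{thm:main}. If $\alpha$ is induced by an isomorphism $G_K\to G_{K'}$, then (i) and (ii) hold by \ref{lem:cyclo}, and (iii) holds by functoriality of inflation.

Conversely, assume the three conditions. We may replace $L$, $L'$ and $\alpha$ by $L\Q_p^{\ab}$, $L'\Q_p^{\ab}$ and $\alpha\times\mathrm{id}$. The group $\Gal(LK^t/L)$ then has order prime to $p$ and acts trivially on $\mu$. Hence inflation gives an isomorphism
\begin{align}
H^2(\Gal(L/K),\mu)\iso H^2(\Gal(LK^t/K),\mu),
\end{align}
and likewise for $L'$. By \ref{lem:addtame}, we may thus assume in addition that $K^t\subseteq L$ and $K'^t\subseteq L'$.

We identify the two Galois groups with one group $\Gamma$ by means of $\alpha$. The projections $f:G_K\to\Gamma$ and $f':G_{K'}\to\Gamma$ are admissible and have pro-$p$ kernels. By (iii), the maps $\inv_K\circ f^*$ and $\inv_{K'}\circ f'^*$ have the same kernel. Their images are isomorphic subgroups of $\Q_p/\Z_p$, hence equal, and so the two maps differ by a unit of $\Z_p$. For suitable orientations, we get $\tau_f=\tau_{f'}$. The inverse of the isomorphism given by \ref{thm:limit} induces $\alpha$.

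\begin{lem}\label{lem:gen}
Let $A=G_K^{\ab}$ and $n=|\mu\cap K|$. In the notation of {\rm\ref{ssec:cft}}, the group $H^2(A,\mu)$ is generated by the images of the classes $\zeta\cup\delta\varphi$ and $\psi\cup\kappa_b$ of $H^2(A,\mu_n)$.
\end{lem}
\begin{proof}
Let $\chi:A\to\Z_p^\times$ give the action on $\mu$. Since $A$ is abelian, $H^2(A,\mu)$ is killed by $\chi(a)-1$ for every $a\in A$. These elements generate the ideal $n\Z_p$. So $n$ kills $H^2(A,\mu)$, and $H^2(A,\mu_n)\to H^2(A,\mu)$ is surjective.

A class in $H^2(A,\mu_n)$ defines a central extension, whose commutator is an alternating form on $K^\times/K^{\times n}$. This is a free $\Z/n\Z$-module of finite rank, so every alternating form on it is the commutator of a sum of classes $\psi\cup\kappa_b$. We may therefore assume that the extension is abelian. It then splits after embedding $\mu_n$ in $\Q/\Z$. So its class comes from the connecting map of $0\to\Z/n\Z\to\Q/\Z\xrightarrow{n}\Q/\Z\to0$, that is, it has the form $\zeta\cup\delta\varphi$.
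\end{proof}

\subsection{}
We prove corollary \ref{cor:mult}, by applying \ref{thm:main} to the maximal abelian extensions of $K$ and $K'$. The existence of $\alpha$ implies that $d_K=d_{K'}$ and $\mu\cap K'=\mu_n$. By \ref{ssec:cft}, condition (ii) is the first equality of \eqref{eq:mult}, which we assume from now on. As in \ref{ssec:main}, condition (iii) says that
\begin{align}\label{eq:u}
\inv_K\circ\,\alpha^*=u\cdot\inv_{K'}\quad\text{on }H^2(G_{K'}^{\ab},\mu)
\end{align}
for some $u\in\Z_p^\times$. We test this on the generators of \ref{lem:gen}, using \eqref{eq:inv}.

On the classes $\zeta\cup\delta\varphi$, it reads $\varphi(\alpha(\zeta))=\varphi(\zeta^u)$ for all $\varphi$. This means that $\alpha(\zeta)=\zeta^u$ for $\zeta\in\mu_n$.

For $b\in K^\times$, choose $b_1\in K^\times$ with $\kappa_{\alpha(b)}\circ\alpha=\kappa_{b_1}$. On the classes $\psi\cup\kappa_{\alpha(b)}$, the equality \eqref{eq:u} reads $\psi(\alpha(b_1))=u\psi(\alpha(b))$ for all $\psi$. This means that $b_1=b^u$ in $K^\times/K^{\times n}$, or equivalently that $(\alpha(a),\alpha(b))_n=(a,b)_n^u$ for all $a$.

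A unit $u$ with both properties exists if and only if the second equality of \eqref{eq:mult} holds.

\begin{rem}
Through the logarithm, $\Aut(G_K)$ acts on the lattice $\Lambda=\log(\OO_K^\times)\subseteq K$. By \ref{cor:mult}, its image lies in the group of automorphisms of $\Lambda$ preserving $\Tr_{K/\Q_p}$. It contains every element $\gamma$ of this group with $\gamma\equiv1\pmod n$. In particular, it is an open subgroup, and it is the whole group when $\mu_p\not\subseteq K$.

Indeed, write $K^\times=\varpi^{\Z}\times(K^\times)_{\mathrm{tors}}\times U$, where $\varpi$ is a uniformizer and $U\subseteq1+\m_K$ maps isomorphically onto $\Lambda$. Let $\alpha$ act by $\gamma$ on $U$ and trivially on the other factors. It is the identity on $\mu_n$ and on $K^\times/K^{\times n}$, so it preserves the Hilbert symbol. For $x\in U$, we have $\alpha(x)/x=y^n$ with $y\in U$ and $\Tr_{K/\Q_p}(\log y)=0$. The norm of $y$ lies in $\mu\cap\Q_p\subseteq\mu_n$, so $\alpha$ preserves the norm as well.
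\end{rem}

\subsection{}
We prove corollary \ref{cor:JR}. The image of $G_K$ in $\Gal(\Q_p^{\ab}/\Q_p)$ is $\Gal(\Q_p^{\ab}/K\cap\Q_p^{\ab})$, so the conditions in \eqref{eq:JR} are necessary by \ref{lem:cyclo}. Assume that they hold, and put $K_0=K\cap\Q_p^{\ab}$. We apply \ref{thm:main} with $L=K$ and $L'=K'$. Both $\Gamma_{K/K}$ and $\Gamma_{K'/K'}$ equal $\Gal(\Q_p^{\ab}/K_0)$. Restriction from $G_{K_0}$ to $G_K$ multiplies invariants by $[K:K_0]$. Hence $R_{K/K}$ consists of the classes whose invariant over $K_0$ is killed by $[K:K_0]$. Since $[K:K_0]=[K':K_0]$, it equals $R_{K'/K'}$.

\begin{rem}
For example, let $K$ and $K'$ be generated over $\Q_2$ by roots of $x^4+2x+2$ and $x^4+4x+2$. Their differents have exponents $4$ and $8$, so the fields are not isomorphic. By the Newton polygon, the differences between the roots have valuations $4/3$ and $8/3$ respectively, when a root has valuation $1$. Neither field therefore has a nontrivial automorphism, and so neither has a quadratic subfield. Thus $K\cap\Q_2^{\ab}=K'\cap\Q_2^{\ab}=\Q_2$, and $G_K\cong G_{K'}$. Here $K(\sqrt{-1})/K$ is ramified, so this case is not covered by \cite{JR} or \cite{Die}.
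\end{rem}

\subsection{}
It remains to prove corollary \ref{cor:quot}. For (i), let $L$ be the maximal pro-$p$ extension of $K$. Then $\Gamma_{L/K}=\Gal(L/K)\times A'$, where $A'$ is the image of $G_K$ in the prime-to-$p$ part of $\Gal(\Q_p^{\ab}/\Q_p)$. Condition (ii) of \ref{thm:main} is thus the stated condition, and it suffices to show that $R_{L/K}=0$. If $A'$ acts nontrivially on $\mu$, then $\mu^{A'}$ is trivial and $H^2(\Gamma_{L/K},\mu)=0$. Otherwise, $H^2(\Gamma_{L/K},\mu)=H^2(\Gal(L/K),\mu)$. This group injects into $H^2(G_K,\mu)$, because $\Hom(\Gal(\overline{\Q}_p/L),\mu)=0$.

For (ii), suppose that $\alpha:G_K^m\to G_{K'}^m$ lifts to an isomorphism $G_K^{m+1}\to G_{K'}^{m+1}$. Conditions (i) and (ii) of \ref{thm:main} hold by \ref{lem:cyclo}, as $m+1\geq2$. A class in $H^2(G_K^m,\mu)$ vanishes on $G_K$ exactly when the projection $G_K\to G_K^m$ lifts to the corresponding extension of $G_K^m$ by $\mu$. That extension has derived length at most $m+1$, so any such lift factors through $G_K^{m+1}$. Hence the class vanishes on $G_K$ if and only if it vanishes on $G_K^{m+1}$. The same is true for $K'$, and condition (iii) follows.

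\end{document}
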